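# Polynomial-Time Approximability of Constrained Reinforcement Learning with Arbitrarily Many Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, how well Markov decision processes with many budgets can be approximated in polynomial time. Published algorithms for almost-sure, anytime, and chance constraints either take time exponential in the number of budgets $m$ or overspend by a factor of order $m$. We give a polynomial-time algorithm for any number of budgets on non-negative costs, required to hold almost surely or jointly with a given probability, together with any number of expectation constraints. Its policy has at least the optimal value and meets the expectation constraints exactly. For every $\eta\le 1/2$, apart from an additional failure probability $\eta$, it overspends by at most $\log(1/\eta)$ times a polylogarithm of the instance size. We also show that the resulting factor $\min\{m,\log(1/\eta)\}$ is optimal: up to $m^{\epsilon}$ unless $P=NP$, and up to polylogarithmic factors unless 3SAT has subexponential algorithms.

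## 1 Introduction

Agents in Constrained Reinforcement Learning (CRL) often face long lists of constraints. A network controller has a capacity for each link, and a relief operation has a stock for each depot. If these limits only need to hold on average, linear programming handles any number of them [1]. Limits that must hold on the realized trajectory are much less understood. Almost-sure, anytime, and chance constraints can be approximated accurately, but the running times have the number of constraints in the exponent [19, 20].

Formally, we consider a tabular *Constrained Markov Decision Process* (CMDP) with $S$ states, horizon $H$, and $m$ non-negative costs, each with its own budget. The *load* of a trajectory is its largest ratio of total cost to budget. The agent maximizes value while keeping the load at most $1$ with probability at least $1-\delta$. Almost-sure constraints are the case $\delta=0$. We write $n=2SHm$ and ask:

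> How well can CMDPs be approximated in polynomial time when the number of constraints is part of the input?

**Hardness.** Small additive violations are NP-hard to achieve once $m$ is polynomially large [19]. With deterministic transitions and no rewards, the problem is the robust $s$–$t$ path problem, which has no $\log^{1-\epsilon}m$-approximation unless NP has quasi-polynomial algorithms [12]. A polylogarithmic violation is therefore the natural target.

**Past Work.** McMahan [19], building on [18, 20], obtains optimal value and additive violation $\epsilon$ for a broad class of constraints. For bounded costs his running time grows as $(SH/\epsilon)^{O(m)}$. For unbounded $m$, the only published polynomial-time guarantee we know of is $O(m)$, which follows by adding the constraints together.

More is known for paths. Li, Xu, and Zhang [14] achieve a polylogarithmic factor in quasi-polynomial time. Bamas, Li, and Rohwedder [3] achieve $O(n^{\epsilon})$ in time $n^{O(1/\epsilon)}$. Both condition on future vertices, which a policy cannot do. Rohwedder and Zenklusen [22] condition only on the past and obtain a similar trade-off for MDPs with submodular rewards. Their logarithmic guarantee also takes quasi-polynomial time.

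**Our Contributions.** We give a polynomial-time algorithm whose policy has at least the optimal value and, for all $\eta$ at once, satisfies
$$\mathbb P\Big[\mathrm{load}>\min\big\{m+1,\ O(\log^8 n\cdot\log(n/\eta))\big\}\Big]\le\delta+\eta$$
(Theorem 3). Any number of expectation constraints can be added, and they are met exactly. For inverse-polynomial $\eta$, this reduces the violation from $O(m)$ to $\mathrm{polylog}(n)$. For almost-sure constraints alone, the policy can be made deterministic at an arbitrarily small loss in value (Corollary 1).

We also prove that the factor $\min\{m,\log(1/\eta)\}$ is essentially necessary (Theorem 4). In particular, when no failure probability is tolerated, adding the constraints together is nearly the best one can do.

**Our Techniques.** We run backward induction while maintaining a *forecast*: a vector of exponential moments of our own future costs. Each cost is priced at the square of its forecast. This is not enough, because the optimal policy may visit states where our prices are high. We therefore also pay a bonus whenever the forecast moves.

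Along our own trajectory the forecast is nearly a martingale, so we collect little bonus. Along the optimal trajectory a high price is reached only after the forecast has moved on some time scale, and the bonus for that movement covers the price.

Measuring movement on every scale seems to require remembering one state per scale, which takes quasi-polynomial time. We replace each such state by one of $\mathrm{polylog}(n)$ *tests*. The total memory is then $O(\log n)$ bits.

### 1.1 Related Work

**Constrained RL.** Exact cost-bounded probabilities are PSPACE-complete to optimize in acyclic MDPs [11]. Recent work studies learning under chance constraints [16] and constraints on the onward costs of subprocesses [8].

**Algorithmic Tools.** Recursion over nested time intervals goes back to Chekuri and Pál [5] and underlies [3, 14, 22]. Our tests use standard ball carving [2, 15]. The analysis uses the chaining argument of Rademacher and Menshov and the classical energy inequality for supermartingales. We also use conditional expectations [21] and the ellipsoid method with an approximate oracle [4, 9].

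**Monotone Circuits.** Our lower bound passes through the minimum satisfying assignment problem for monotone circuits; see [7] for its label-cover hardness. We use that problem only as a tool. The gap version we need is proved by combining the disperser encoding of Umans [23] with the hashing gadget of Marx [17].

## 2 Constraints

**Cost-Accumulating MDPs.** An MDP $M$ has a horizon $H$, a set $\mathcal S$ of $S$ states, a start state $s_0$, and nonempty finite action sets. For each $h\in[H]$, the input lists:

- transition probabilities $P_h(s'\mid s,a)$ and rewards $r_h(s,a)$;
- cost vectors $c_h(s,a)\in\mathbb Q^m_{\ge0}$;
- auxiliary cost vectors $g_h(s,a)$ of any length and sign.

All numbers are rational. We scale the $m$ positive budgets to $1$. Products, squares, inequalities, and positive parts of vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

**Constrained Processes.** A policy may use the full history and private randomness. It is thus a mixture of deterministic policies. Let $V^\pi=\mathbb E^\pi\sum_h r_h$, let $G^\pi=\mathbb E^\pi\sum_h g_h$, and let $\mathrm{load}=\max_i\sum_h c_{h,i}$. Given a vector $B$ and $\delta\in[0,1]$, the problem is
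$$\max_\pi\ V^\pi\quad\text{s.t.}\quad G^\pi\le B,\qquad \mathbb P^\pi[\mathrm{load}>1]\le\delta. \tag{CON}$$
Its optimum is $V^*$, with $V^*=-\infty$ if it is infeasible. Since $c\ge0$, each budget holds at the end exactly when it holds at all times. So (CON) also covers the anytime variants of these budgets.

**Definition 1 (Bicriteria).** A policy is an *$(\alpha,\eta)$-approximation* if $V^\pi\ge V^*$, $G^\pi\le B$, and $\mathbb P^\pi[\mathrm{load}>\alpha]\le\delta+\eta$. An *$(\alpha,\eta)$-bicriteria* is an algorithm that returns such a policy or correctly reports that (CON) is infeasible.

**Computational Limitations.** The form of (CON) is needed for a multiplicative guarantee. With signed costs, one can subtract almost the whole budget at the first step, so any factor would decide exact feasibility. Giving each budget its own chance constraint also rules out every factor, by taking tiny budgets in the next statement.

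**Proposition 1 (Separate Chance Constraints).** For every $\epsilon\in(0,1/2)$, it is NP-hard to distinguish the following cases:

1. Some policy has $\mathbb P[\sum_h c_{h,i}>0]\le\epsilon$ for all $i$.
2. Every policy has $\mathbb P[\sum_h c_{h,i}\ge1]\ge1-\epsilon$ for some $i$.

## 3 Reduction

We first reduce (CON) to a single unconstrained objective.

**Augmentation.** We let the agent announce that it is abandoning its budgets. A counter also tracks the sum of all costs.

**Definition 2 (Reduced MDP).** The MDP $\bar M$ has states $(s,u)$ with $u\in\{0,\dots,Hm\}\cup\{\mathrm{off}\}$ and starts at $(s_0,0)$. Each action $a$ of $M$ has two versions.

1. *Stay* is available if $u\ne\mathrm{off}$, $c_h(s,a)\le\mathbf 1$, and $u':=u+\lfloor H\|c_h(s,a)\|_1\rfloor\le Hm$. It costs $c_h(s,a)$ and sets the counter to $u'$.
2. *Quit* is always available. It costs $0$ and sets the counter to $\mathrm{off}$.

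Transitions of $s$, rewards, and auxiliary costs are unchanged. We append one auxiliary cost, equal to $1$ at the first quit, with budget $\delta$. We write $\bar G^\pi\le\bar B$ for the resulting expectation constraints.

All costs in $\bar M$ lie in $[0,1]^m$. A policy for $\bar M$ is *safe* if $\sum_h c_h\le\mathbf 1$ almost surely. For $\lambda\in(0,1]$, the *exposure* of a policy is
$$\Psi^\pi=\sum_{i=1}^m\mathbb E^\pi\prod_h(1+\lambda c_{h,i}).$$

**Lemma 1 (Translation).** The best value of a safe policy with $\bar G^\pi\le\bar B$ is $V^*$. Moreover, any policy for $\bar M$ with $\bar G^\pi\le\bar B$, when run in $M$, satisfies
$$\mathbb P[\mathrm{load}>m+1]\le\delta,\qquad \mathbb P[\mathrm{load}>\alpha]\le\delta+\Psi^\pi e^{-\lambda\alpha/2}\quad\text{for all }\alpha\ge0.$$

**Oracles.** It remains to compete with safe policies while keeping exposure low. Write $V^\pi_\rho$ for the value of $\pi$ under a reward function $\rho$.

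**Definition 3 (Oracle).** A *$(\lambda,\Gamma)$-oracle* takes any rational reward function $\rho$ on $\bar M$. It returns a deterministic policy $\pi$, with polynomially many memory states, such that
$$V^\pi_\rho-\Psi^\pi\ \ge\ V^{\pi^*}_\rho-\Gamma\qquad\text{for every safe }\pi^*.$$
Here $\lambda$ and $\Gamma$ are known rationals of polynomial length that do not depend on $\rho$.

**Theorem 1 (Reduction).** Given a polynomial-time $(\lambda,\Gamma)$-oracle, one can in polynomial time either certify that (CON) is infeasible or find a mixture $\pi$ of polynomially many oracle outputs with $V^\pi\ge V^*$, $\bar G^\pi\le\bar B$, and $\Psi^\pi\le\Gamma$.

## 4 Bellman Updates

We now build the oracle. In this section, $\mathcal S$, $s_0$, $P$, and $c$ refer to $\bar M$. Set
$$L=\lceil\log_2(|\mathcal S|H)\rceil+8,\qquad T=2L^3+1,\qquad \theta=\frac1{2400L^7},\qquad\lambda=\frac{\theta}{32L}.$$

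**Blocks.** Let $d\ge0$ be least with $L^d\ge H$. Pad the horizon to $\bar H=L^d$ with steps of zero cost and reward. Then $\bar H\le LH$ and $d\le L-8$. Split $[\bar H]$ into $L$ equal intervals, and repeat down to single steps. We call the intervals of this tree *blocks*. There are $d+1$ levels and at most $2\bar H$ blocks.

**Single Steps.** Our updates act on a *score* $U:\mathcal S\to\mathbb Q$ and a *forecast* $\beta:\mathcal S\to\mathbb Q^m_{\ge1}$.

**Definition 4 (Step Update).** For each $s$, $\mathrm{Step}(h,U,\beta)$ stores an action $a$ maximizing
$$Q(s,a)=\rho_h(s,a)+\sum_{s'}P_h(s'\mid s,a)\Big(U(s')-\theta\big\langle c_h(s,a),\beta(s')^2\big\rangle\Big).$$
It returns $U'(s)=Q(s,a)$ and $\beta'(s)=(\mathbf 1+\lambda c_h(s,a))\sum_{s'}P_h(s'\mid s,a)\beta(s')$.

**Tests.** Suppose a block is entered with forecast $p$ and left in state $v$. We would like to pay the bonus $\|\beta(v)-p\|^2$. Solving the block separately for each $p$ is too slow. We use a short list of terminal bonuses that serves every $p$ at once.

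Call $\phi:\mathcal S\to\mathbb Q_{\ge0}$ *valid at $p$* if $\phi(v)\le\|\beta(v)-p\|^2$ for all $v$.

**Lemma 2 (Tests).** Given a forecast $\beta$, one can compute in polynomial time non-negative functions $\phi_0=0,\phi_1,\dots,\phi_{T-1}$ with the following property. For every $p\in\mathbb R^m_{\ge0}$ and $v\in\mathcal S$, some $\phi_k$ is valid at $p$ and satisfies
$$\|(\beta(v)-p)^+\|^2\le400L^2\phi_k(v)+4^{-L}\|\beta(v)\|^2.$$

**Mixing.** Each test produces a candidate policy for the block. We randomize among the candidates, favoring those whose forecasts are far apart.

**Lemma 3 (Mixing).** Given $u_k\in\mathbb Q$ and $q_k\in\mathbb Q^m$ for $0\le k<T$, one can compute in polynomial time a distribution $\mu$ such that
$$p=\sum_k\mu_kq_k\quad\text{and}\quad F=\sum_k\mu_k\big(u_k+3\|q_k-p\|^2\big)$$
satisfy $F\ge u_k+3\|q_k-p\|^2-1$ for every $k$.

> **Algorithm 1:** $\mathrm{Block}(I,U,\beta)$
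>
> 1. Compute the tests $\phi_0,\dots,\phi_{T-1}$ for $\beta$.
> 2. For each $k$, perform *sweep $k$*, starting from the pair $(U+\phi_k,\beta)$. If $I=\{h\}$, apply Step at time $h$. Otherwise apply Block to the children of $I$ from last to first, passing each output to the next call. Let $(U_k,\beta_k)$ be the final output.
> 3. For each $s\in\mathcal S$:
>    - Put $q_k=\beta_k(s)$ and $u_k=U_k(s)+\mathbb E\big[2\|\beta(v)-q_k\|^2-\phi_k(v)\big]$, where $v$ is the final state when sweep $k$ is executed from $s$.
>    - Obtain $\mu,p,F$ from Lemma 3. Store $\mu$, and set $U'(s)=F$ and $\beta'(s)=p$.
> 4. Return $(U',\beta')$.

**Execution.** To execute a Block call from state $s$, draw $k$ from its stored distribution and execute the calls of sweep $k$ in time order. To execute a Step call, play its stored action.

Let $\pi$ be the policy that executes $\mathrm{Block}([\bar H],0,\mathbf 1)$ from $s_0$. Let $U_0$ and $p_0$ be the score and forecast that this call returns at $s_0$. The next two lemmas bound $U_0$ from both sides.

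**Lemma 4 (Value).** For every safe $\pi^*$, $\ U_0\ge V_\rho^{\pi^*}-\|p_0\|^2-2\bar H$.

**Lemma 5 (Cost).** $U_0\le V^\pi_\rho-2\|p_0\|^2+4m$, and $\Psi^\pi\le\|p_0\|^2$.

**Theorem 2 (Oracle).** There is a deterministic polynomial-time $(\lambda,\Gamma)$-oracle with $\lambda=1/(76800L^8)$ and $\Gamma=2\bar H+4m$.

## 5 Bicriteria

Combining the oracle with the reduction gives our main result.

**Theorem 3 (Bicriteria).** There is a deterministic algorithm, running in time polynomial in the input length, that either correctly reports (CON) infeasible or returns a policy $\pi$. For every $\eta\in[0,1]$ simultaneously, $\pi$ is an $(\alpha(\eta),\eta)$-approximation, where
$$\alpha(\eta)=\min\big\{m+1,\ O(\log^8n\cdot\log(n/\eta))\big\}.$$

**Corollary 1 (Deterministic Policies).** Suppose $\delta=0$, there are no auxiliary costs, and rewards lie in $[0,1]$. Given a rational $\xi\in(0,1)$, one can in polynomial time either certify infeasibility or find a deterministic policy of value at least $V^*-\xi$. Its load is almost surely at most $m+1$. For every $\eta\in(0,1]$, its load is $O(\log^8n\cdot\log(n/(\xi\eta)))$ with probability at least $1-\eta$.

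**Remark 1 (Scope).** For constant $m$, the algorithm of [19] gives a much smaller violation, and it covers signed costs and deterministic policies more generally. Theorem 3 addresses the regime where $m$ grows. We have not optimized its constants or the exponent $8$.

### 5.1 Optimality

The dependence on $\eta$ cannot be substantially improved. Let $\eta=\eta(m)\in[0,1/2]$ be any function, and put $\Lambda=\min\{m,\log_2(1/\eta)\}$. Theorem 3 achieves the factor $\Lambda\cdot\mathrm{polylog}(n)$.

**Theorem 4 (Hardness).** The following hold even for $\delta=0$, zero rewards, no auxiliary costs, $\{0,1\}$-valued costs, and $n=m^{O(1)}$.

1. Unless $P=NP$, there is no polynomial-time $(\Lambda/m^{\epsilon},\eta)$-bicriteria for any constant $\epsilon>0$.
2. Suppose that, for some $\gamma>0$, 3SAT instances of size $N$ cannot be decided in time $2^{O(N^\gamma)}$. Then for some constant $C$, independent of $\eta$, there is no polynomial-time $(\Lambda/\log^Cm,\eta)$-bicriteria.

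## 6 Conclusion

Polynomial-time approximation of CMDPs remains possible with any number of budgets. Under the assumption of Theorem 4(2), the best violation factor is $\min\{m,\log(1/\eta)\}$ up to polylogarithmic factors, and achieving it costs no value. Tolerating an inverse-polynomial failure probability thus reduces the factor from nearly linear in $m$ to polylogarithmic. The best exponent of the logarithm remains open.

## A Proofs for Section 2

### A.1 Proof of Proposition 1

By [6], for every $\epsilon\in(0,1/2)$ it is NP-hard to decide whether a hypergraph on $m$ vertices has a vertex cover of size at most $\epsilon m$ or has none smaller than $(1-\epsilon)m$.

Identify the vertices with $\mathbb Z_m$. The agent first picks a shift $j\in\mathbb Z_m$, which the state records. It then picks one vertex $v$ from each hyperedge, paying $1$ in coordinate $v+j$.

A small cover with a uniformly random shift gives case 1. If all covers are large, every trajectory charges at least $(1-\epsilon)m$ coordinates. Averaging over the coordinates gives case 2. ∎

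## B Proofs for Section 3

### B.1 Proof of Lemma 1

Given a feasible policy for $M$, play its actions in $\bar M$. Stay until the first step that would take some total cost above $1$, and quit from then on. Staying is available until that step because the costs so far sum to at most $m$. This policy is safe and quits with probability at most $\delta$. Its value and original auxiliary costs are unchanged. Conversely, a safe policy has load above $1$ in $M$ only if it quits. This proves the first claim.

Now consider a trajectory that never quits. Its costs in $M$ and $\bar M$ agree, and
$$\sum_h\|c_h\|_1\le\frac1H\sum_h\big(\lfloor H\|c_h\|_1\rfloor+1\big)\le m+1.$$
Since $1+x\ge e^{x/2}$ on $[0,1]$, a load above $\alpha$ on this trajectory implies $\sum_i\prod_h(1+\lambda c_{h,i})>e^{\lambda\alpha/2}$. Markov's inequality finishes the proof. ∎

### B.2 Proof of Theorem 1

**Testing a Target.** Fix a rational target $v$. For a deterministic policy $\pi$, define
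$$w^\pi=(V^\pi-v,\ \bar B-\bar G^\pi,\ \Gamma-\Psi^\pi).$$
These finitely many vectors have uniformly polynomial bit length. Indeed, their entries are at most exponential, and their denominators divide $D^{O(H)}$ for a common denominator $D$ of the data.

Run the ellipsoid method on the polyhedron
$$\{y\ge\mathbf 1:\ \langle y,w^\pi\rangle\le-1\text{ for all deterministic }\pi\}.$$
Given a separation oracle, this method decides emptiness of a polyhedron whose inequalities have polynomial bit length in oracle-polynomial time [9].

For a query $y=(y_V,y_G,y_\Psi)\ge\mathbf 1$, call our oracle with $\rho=(y_Vr-\langle y_G,\bar g\rangle)/y_\Psi$, where $\bar g$ is the auxiliary cost in $\bar M$. Compute $w^\pi$ for its output by backward induction. If $V^*\ge v$, let $\pi^*$ be an optimal safe policy from Lemma 1. Then
$$\langle y,w^\pi\rangle\ \ge\ y_V(V^{\pi^*}-v)+\langle y_G,\bar B-\bar G^{\pi^*}\rangle\ \ge\ 0.$$
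So if $\langle y,w^\pi\rangle<0$, we stop and *reject* $v$, knowing that $V^*<v$. Otherwise we have found a violated inequality.

If we never reject, the method declares emptiness after producing a polynomial-size family $\mathcal D$ of policies. The same run is valid for the system restricted to $\mathcal D$, so that system is also empty.

Some mixture of $\mathcal D$ therefore has $w\ge0$. Otherwise, separation from the non-negative orthant gives $y\ge0$ with $\langle y,w^\pi\rangle<0$ for all $\pi\in\mathcal D$. Perturbing and scaling $y$ would solve the restricted system. In this case we *accept* $v$, and use linear programming to find the best mixture of $\mathcal D$ with $\bar G\le\bar B$ and $\Psi\le\Gamma$. Its value is at least $v$.

**Reaching the Exact Value.** Let $R=H\max|r|$. If $-R$ is rejected, report infeasibility. Otherwise bisect $[-R,R+1]$, keeping an accepted lower endpoint and an upper endpoint above $V^*$.

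When $V^*$ is finite, it is the optimum of a linear program over mixtures of safe deterministic policies. Both this program and the one over $\mathcal D$ have polynomially many rows and entries of polynomial length. Their optima therefore have denominators at most $2^{K}$, for a polynomial $K$ independent of $v$.

Stop once the interval is shorter than $2^{-2K}$. The mixture found at its lower endpoint has value above $V^*-2^{-2K}$, and hence at least $V^*$. ∎

## C Proofs for Section 4

### C.1 Proof of Lemma 2

**Construction.** For each scale $\ell\in[L]$, put $\sigma=2^{-\ell}/(10L)$ and give state $v$ the radius $\varrho_v=\sigma\|\beta(v)\|$. Form a graph on $\mathcal S$ by joining $v$ and $v'$ when
$$\|\beta(v)-\beta(v')\|\le2\max(\varrho_v,\varrho_{v'}).$$
This condition can be checked exactly by squaring.

We partition the vertices into colored clusters. To start a color, make all uncolored vertices available. Grow a ball around an available vertex, within the available subgraph, until one more hop would less than double its size. Make the ball a cluster of this color, and make it and its neighbors unavailable. Repeat until no vertex is available.

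Since $|\mathcal S|\le2^L$, each ball has radius at most $L$. Each color takes more than half of the uncolored vertices, so $L$ colors suffice. Distinct clusters of one color are non-adjacent.

Give the clusters distinct labels in $\{0,1\}^L$. We create one test for each scale, color, bit position, and bit value. It equals $\varrho_v^2$ if $v$ has that color and its cluster's label has that value at that position. It equals $0$ otherwise. With $\phi_0=0$, this gives $2L^3+1=T$ tests.

**Correctness.** Fix $p$ and $v$, and let $\Delta=\|(\beta(v)-p)^+\|$. Then $\Delta\le\|\beta(v)\|$ and $\Delta\le\|\beta(v)-p\|$. If $\Delta\le2^{-L}\|\beta(v)\|$, take $\phi_0$. Otherwise choose $\ell\in[L]$ with $2^{-\ell}<\Delta/\|\beta(v)\|\le2^{1-\ell}$. At this scale,
$$10L\varrho_v<\Delta\le20L\varrho_v. \tag{1}$$

The set $\mathcal N=\{v':\|\beta(v')-p\|<\varrho_{v'}\}$ is a clique. It therefore meets at most one cluster of each color.

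We claim that $\mathcal N$ misses the cluster of $v$. Otherwise a path of at most $2L$ edges leads from $v$ to $\mathcal N$. Across an edge, $\|\beta\|$ grows by a factor of at most $(1-2\sigma)^{-1}$, and $(1-2\sigma)^{-2L}\le(1-4\sigma L)^{-1}\le2$. All radii on the path are thus at most $2\varrho_v$. This gives $\Delta\le2L\cdot4\varrho_v+2\varrho_v\le10L\varrho_v$, contradicting (1).

If $\mathcal N$ meets a cluster of the same color as $v$, choose a position where its label differs from that of $v$'s cluster. Otherwise choose any position. Take the test for $v$'s color and bit at that position. It vanishes on $\mathcal N$, and elsewhere it is at most $\varrho_{v'}^2\le\|\beta(v')-p\|^2$. So it is valid at $p$. By (1), its value at $v$ is $\varrho_v^2\ge\Delta^2/(400L^2)$. ∎

### C.2 Proof of Lemma 3

On the simplex, $F(\mu)=\sum_k\mu_k(u_k+3\|q_k\|^2)-3\|p\|^2$ is a concave quadratic. Such a function can be maximized exactly in polynomial time [13].

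The directional derivative of $F$ from $\mu$ toward the $k$th vertex is $u_k+3\|q_k-p\|^2-F(\mu)$. At a maximizer this is non-positive, which gives the inequality without the term $-1$.

If all $|u_k|$ and $\|q_k\|^2$ are at most $K\ge1$, these expressions are $O(K)$-Lipschitz in $\mu$ with respect to the $\ell_1$ norm. We may therefore round $\mu$ to any sufficiently fine dyadic grid, with $O(\log(TK))$ bits sufficing, and lose at most $1$. ∎

### C.3 Proof of Lemma 4

**Notation.** Fix a trajectory and an index $k_I$ for every block $I$. The indices select one call for each block: the root call, then the calls in its selected sweep, and so on.

Suppose the selected call for $I$ has input $(U,\beta)$ and output $(U',\beta')$. Suppose also that the trajectory enters $I$ in state $s_I$ and leaves it in state $v_I$. Define
$$p_I=\beta'(s_I),\qquad q_I=\beta_{k_I}(s_I),\qquad z_I=\beta(v_I),\qquad f_I=\phi_{k_I}(v_I).$$
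Write $z_h$ for $z_{\{h\}}$. If $I$ has children $I_1,\dots,I_L$ in time order, then Algorithm 1 gives
$$p_{I_1}=q_I,\qquad p_{I_{j+1}}=z_{I_j},\qquad z_{I_L}=z_I. \tag{2}$$

**One Call.** Consider line 3 of Algorithm 1, and suppose $\phi_k$ is valid at $p=\beta'(s)$. Then
$$\phi_k(v)\le2\|\beta(v)-q_k\|^2+2\|q_k-p\|^2\quad\text{for all }v,$$
so $u_k\ge U_k(s)-2\|q_k-p\|^2$. Lemma 3 now gives
$$U'(s)\ \ge\ U_k(s)+\|q_k-p\|^2-1. \tag{3}$$

**Following the Safe Policy.** Generate the trajectory with $\pi^*$. On entering a block $I$, draw a fresh uniform index $k$. Set $k_I=k$ if $\phi_k$ is valid at $p_I$, and set $k_I=0$ otherwise. The policy $\pi^*$ ignores these draws.

Follow the score along the selected calls. It starts at $U_0$ and ends at $0$, and it changes in three ways.

- On entering $I$, it passes from $U'(s_I)$ to $U_{k_I}(s_I)$. By (3), it drops by at least $\|q_I-p_I\|^2-1$.
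- At step $h$, it starts at a value of at least $Q(s_h,a_h)$. So it drops in expectation by at least $\mathbb E[\rho_h-\theta\langle c_h,z_h^2\rangle]$.
- On leaving $I$, it passes from $(U+\phi_{k_I})(v_I)$ to $U(v_I)$. It drops by $f_I$.

Define
$$W=\mathbb E\sum_I\big(\|q_I-p_I\|^2+f_I\big),\qquad R=\sum_{i=1}^m\max_h z_{h,i}^2.$$
Since $\pi^*$ is safe, $\sum_h\langle c_h,z_h^2\rangle\le R$ almost surely. Summing the drops gives
$$U_0\ \ge\ V_\rho^{\pi^*}-\theta\,\mathbb ER+W-2\bar H. \tag{4}$$

**Chaining.** By (2), $z_h$ is the sum of the following terms:

- the vector $p_0$;
- $q_I-p_I$ for each proper ancestor $I$ of $\{h\}$;
- $z_I-p_I$ for $I=\{h\}$, and for each earlier sibling $I$ of $\{h\}$ or of one of its ancestors.

There are at most $dL+2\le L^2$ terms. As $z_h\ge0$, we may replace each term by its positive part and apply Cauchy–Schwarz in each coordinate. Extending the sum to all blocks makes the bound independent of $h$. Hence
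$$R\le L^2\Big(\|p_0\|^2+\sum_I\big(\|q_I-p_I\|^2+\|(z_I-p_I)^+\|^2\big)\Big). \tag{5}$$

The tests at $I$, together with $p_I$, $v_I$, and $z_I$, depend only on the trajectory and the draws at proper ancestors of $I$. Conditioned on these, the draw at $I$ hits the test promised by Lemma 2 with probability $1/T$. Also, $z_I=z_h$ for the last step $h$ of $I$, so $\|z_I\|^2\le R$. Using $400L^2T\le1200L^5$, we obtain
$$\mathbb E\|(z_I-p_I)^+\|^2\le1200L^5\,\mathbb Ef_I+4^{-L}\,\mathbb ER.$$

Substitute this into (5). The coefficient of $\mathbb ER$ on the right is at most $2\bar HL^24^{-L}\le1/2$, because $\bar H\le L2^{L-8}$. Therefore
$$\mathbb ER\le2L^2\|p_0\|^2+2400L^7W.$$
Thus $\theta\,\mathbb ER\le\|p_0\|^2+W$, and (4) proves the lemma. ∎

### C.4 Proof of Lemma 5

We keep the notation of C.3, but now generate both the trajectory and the indices by executing $\pi$. Let $Y=\mathbb E\sum_h\langle c_h,z_h^2\rangle$.

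**The Score.** Each test added in line 2 of Algorithm 1 is subtracted in expectation in line 3. Unrolling the definitions therefore gives
$$U_0=V_\rho^\pi-\theta Y+\mathbb E\sum_I\big(3\|q_I-p_I\|^2+2\|z_I-q_I\|^2\big). \tag{6}$$

**The Forecast.** An execution consists of a fixed sequence of *draws*, one per block, and *steps*, one per time. By (2), the forecasts encountered form a sequence $X_0=p_0,X_1,\dots,X_{\mathrm{end}}=\mathbf 1$. A draw moves from $p_I$ to $q_I$, and a step moves from $q_{\{h\}}$ to $z_h$.

Let $\mathbb E_t$ condition on the first $t$ moves. At a draw, $X_t=\mathbb E_tX_{t+1}$. At step $h$ the action is already determined, and
$$X_t=(\mathbf 1+\lambda c_h)\,\mathbb E_tX_{t+1}.$$
It follows that $p_0=\mathbb E\prod_h(\mathbf 1+\lambda c_h)\ge\mathbf 1$. Hence $\Psi^\pi=\|p_0\|_1\le\|p_0\|^2$.

**Energy.** Put $D_t=X_t-\mathbb E_tX_{t+1}\ge0$ and $D=\sum_tD_t$. Then $D_t$ is known after $t$ moves, and $\mathbb E_t\sum_{t'\ge t}D_{t'}=X_t-\mathbf 1$. Coordinatewise,
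$$\mathbb ED^2\le2\,\mathbb E\sum_tD_t\sum_{t'\ge t}D_{t'}\le2\,\mathbb E\sum_tD_tX_t.$$
At a draw, $D_t=0$. At step $h$, Jensen's inequality gives
$$D_tX_t=\lambda c_h(\mathbf 1+\lambda c_h)(\mathbb E_tz_h)^2\le2\lambda c_h\,\mathbb E_tz_h^2.$$
Thus $\mathbb E\|D\|^2\le4\lambda Y$. Since $p_0=\mathbf 1+\mathbb ED$, we get
$$\|p_0\|^2\le2m+8\lambda Y. \tag{7}$$

The process $J_t=X_t+\sum_{t'<t}D_{t'}$ is a martingale ending at $\mathbf 1+D$. Take any fixed family of non-overlapping index intervals $[t,t']$. On each interval,
$$X_{t'}-X_t=(J_{t'}-J_t)-\sum_{t\le t''<t'}D_{t''}.$$
By orthogonality, the squared norms of the martingale increments sum in expectation to at most $\mathbb E\|D-\mathbb ED\|^2\le\mathbb E\|D\|^2$. By non-negativity, the squared norms of the subtracted sums total at most $\|D\|^2$. Therefore
$$\mathbb E\sum_{[t,t']}\|X_{t'}-X_t\|^2\le4\,\mathbb E\|D\|^2\le16\lambda Y. \tag{8}$$

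**The Bonuses.** Apply (8) once to the family of all draws. Then apply it, for each of the $d+1$ levels, to the intervals from $q_I$ to $z_I$ at that level. The expectation in (6) is thus at most
$$16\lambda Y\big(3+2(d+1)\big)=(32d+80)\lambda Y.$$
Since $\theta=32L\lambda\ge(32d+96)\lambda$, we have $U_0\le V_\rho^\pi-16\lambda Y$. Inequality (7) completes the proof. ∎

### C.5 Proof of Theorem 2

Lemmas 4 and 5 give, for every safe $\pi^*$,
$$V^\pi_\rho-\Psi^\pi\ \ge\ V_\rho^\pi-\|p_0\|^2\ \ge\ V_\rho^{\pi^*}-2\bar H-4m.$$

**Time Complexity.** A Block call is specified by its block and the indices of its proper ancestors. As $T\le L^4$, there are at most $2\bar HT^d\le2\bar H^5$ such calls. Each makes at most $T$ Step calls.

With each call we also compute its matrix of start-to-end transition probabilities, by multiplying and mixing the matrices from its sweeps. These matrices supply the expectations in line 3.

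**Bit Complexity.** Every forecast is an expected product of at most $\bar H$ factors in $[1,2]^m$. Every score, and every $u_k$, is an expected sum of $O(\bar H)$ terms. Each term is a reward, penalty, bonus, or test value, so it has magnitude $O(\max|\rho|+m4^{\bar H})$. One grid with polynomially many bits, fixed in advance, therefore suffices for all uses of Lemma 3.

Let $K$ be a common denominator of this grid, the input, $\rho$, $\theta$, $\lambda$, and the numbers $\sigma^2$ from C.1. Every execution probability and forecast has denominator dividing $K^{O(\bar H)}$. Penalties, bonuses, and tests are quadratic in forecasts, so the same holds for scores. All numbers thus have polynomial length.

**Derandomization.** An execution visits each pair of a call and an entry state at most once. Hence $V_\rho^\pi-\Psi^\pi$ is affine in the distribution stored at any one pair. It can be evaluated in polynomial time by backward induction, with one recursion for the reward and one for each cost.

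Replace the stored distributions, one at a time, by a best point mass, keeping all stored actions fixed. The objective never decreases. The resulting policy is deterministic, and its memory is the current call. ∎

## D Proofs for Section 5

### D.1 Proof of Theorem 3

Apply Theorem 1 with the oracle of Theorem 2. By Lemma 1, the resulting policy is an $(\alpha,\eta)$-approximation for $\alpha=m+1$ and, when $\eta>0$, for $\alpha=(2/\lambda)\ln(\Gamma/\eta)$.

Since $\bar M$ has $S(Hm+2)$ states, $L=O(\log n)$. Thus $1/\lambda=O(\log^8n)$ and $\Gamma=n^{O(1)}$. ∎

### D.2 Proof of Corollary 1

As $\delta=0$, no policy in the support of the mixture from Theorem 1 quits with positive probability. Choose the one maximizing $V^\pi-\xi\Psi^\pi/\Gamma$. By averaging, this quantity is at least $\max(V^*,0)-\xi$. Hence $V^\pi\ge V^*-\xi$ and $\Psi^\pi\le\Gamma(H+\xi)/\xi$. Now apply Lemma 1. ∎

### D.3 A Technical Lemma

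We identify an input to a circuit with the set of its true bits.

**Lemma 6 (Circuits).** There is a positive integer $\kappa$ with the following property. Let $\varphi$ be a 3CNF formula with $N$ variables and at most $N$ clauses. Let $m$ be a power of two with $2N^\kappa\le m\le2^{N/2}$. In time $m^{O(1)}$, one can build a circuit of binary AND and OR gates, with $m$ inputs and depth at most $N^\kappa$, such that:

1. If $\varphi$ is satisfiable, it accepts some set of size at most $N^\kappa$.
2. Otherwise, it rejects every set of size at most $m/2$.

*Proof.* By [10], there is a polynomial-time map $E:\{0,1\}^N\times[K]\to[m]$ with $K=N^{O(1)}$ and the following property. If $x$ has min-entropy at least $2\log_2m$ and $y$ is independent and uniform, then $E(x,y)$ is within total variation distance $1/4$ of uniform.

Write $E(x)=\{E(x,y):y\in[K]\}$, and fix $Z\subseteq[m]$ with $|Z|\le m/2$. Fewer than $m^2$ strings satisfy $E(x)\subseteq Z$, since otherwise their uniform distribution would violate the property.

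Let $\mathcal X_0=\{0^N\}$. For $t\in[N]$, let $\mathcal X_t$ consist of the strings $x$ that satisfy $E(x)\subseteq Z$ and agree with a member of $\mathcal X_{t-1}$ outside position $t$. Each $\mathcal X_t$ has at most $m^2$ members.

For all such $Z$, our circuit will decide whether $\mathcal X_N$ contains a satisfying assignment. This gives case 2. For case 1, take a satisfying $x$ and put $Z=\bigcup_tE(x_1\cdots x_t0^{N-t})$. Then $x\in\mathcal X_N$ and $|Z|\le NK$, which is at most $N^\kappa$ for large enough $\kappa$.

**Tables.** For a set $\mathcal X$ of strings, let $\langle\mathcal X\rangle\in\{0,1\}^{2N}$ record, for each position and bit value, whether some member has that value there.

Choose a prime $q\in(Nm^4,2Nm^4]$. For $u\in\mathbb F_q$, define $e_u(x)=\sum_ix_iu^{i-1}$. Two distinct strings collide for fewer than $N$ values of $u$. So if $|\mathcal X|\le m^2$, some $e_u$ is injective on $\mathcal X$. The *table* of $\mathcal X$ lists $\langle\mathcal X\cap e_u^{-1}(w)\rangle$ for all $u,w\in\mathbb F_q$.

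**Queries.** Let $\psi(x,Z)$ be a circuit with no negation on any path from a $Z$-input. Pushing negations to the $x$-inputs gives a monotone circuit $\tilde\psi$ with $\tilde\psi(\langle\{x\}\rangle,Z)=\psi(x,Z)$. Conjoin it with the OR of the two bits for position $1$, so that it vanishes on $\langle\emptyset\rangle$. For $|\mathcal X|\le m^2$,
$$\bigwedge_u\bigvee_w\tilde\psi\big(\langle\mathcal X\cap e_u^{-1}(w)\rangle,Z\big)=\bigvee_{x\in\mathcal X}\psi(x,Z). \tag{9}$$
Indeed, monotonicity makes each inner disjunction at least the right side, and an injective $e_u$ gives equality.

Every bit in the table of $\mathcal X_t$ is a query of this form to $\mathcal X_{t-1}$. The circuit $\psi$ tries both values of position $t$. For the resulting string $x'$, it checks the required hash value, the required bit, and
$$\bigwedge_{y\in[K]}\bigvee_{j\in[m]}\big([E(x',y)=j]\wedge[j\in Z]\big).$$
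It has size $mN^{O(1)}$ and depth $N^{O(1)}$.

Starting from the constant table of $\mathcal X_0$, we apply (9) in $N$ stages, and once more with $\psi=\varphi$. Each stage has size $m^{O(1)}$. Its depth is $N^{O(1)}$, since $\log q=O(N)$.

Finally, replace the constants $0$ and $1$ by the AND and the OR of all inputs, respectively. This changes nothing when $0<|Z|\le m/2$, and the resulting circuit rejects the empty set. ∎

### D.4 Proof of Theorem 4

**Construction.** Take the circuit of Lemma 6 and use its nodes as states. The process has $m/2$ rounds of $N^\kappa+1$ steps, each starting at the output gate. At an AND gate, the agent chooses a child. At an OR gate, a fair coin chooses one. At input $j$, the process waits until the last step of the round and then charges $1$ to cost $j$.

**Unsatisfiable Case.** At the start of a round, let $Z$ be the set of costs charged so far. Since $|Z|<m/2$, the output gate is false on $Z$. A false AND gate has a false child, and both children of a false OR gate are false. The agent can therefore reach an input outside $Z$. Doing so in every round keeps the load at most $1$, so (CON) is feasible.

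**Satisfiable Case.** Let $Z$ be an accepted set with $|Z|\le N^\kappa$. Both children of a true AND gate are true, and a true OR gate has a true child. Under any policy and any past, a round therefore ends in $Z$ with probability at least $2^{-N^\kappa}$.

If the first $tN^\kappa$ rounds all end in $Z$, some cost is charged at least $t$ times. Thus every policy has
$$\mathbb P[\mathrm{load}\ge t]\ge2^{-tN^{2\kappa}}\qquad\text{for all integers }1\le t\le m/(2N^\kappa). \tag{10}$$

**Parameters.** Suppose an $(\alpha,\eta)$-bicriteria has $\alpha\le\Lambda/(4N^{2\kappa})$. We claim that no $(\alpha,\eta)$-approximation exists in the satisfiable case.

For $\alpha<1$, this holds because the load is always at least $1$. Otherwise take $t=\lfloor\alpha\rfloor+1\le2\alpha$, which lies in the range of (10). Then $\mathbb P[\mathrm{load}>\alpha]\ge2^{-\Lambda/2}>\eta$, proving the claim.

The algorithm therefore reports infeasibility exactly when $\varphi$ is satisfiable. If it runs in polynomial time, this decides 3SAT in time $m^{O(1)}$.

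For part 1, assume $\epsilon\le1$ and take $m$ to be the least power of two above $(4N^{2\kappa})^{1/\epsilon}$. For part 2, note that $\gamma<1$, and take $m=2^{\lceil N^\gamma\rceil}$ and $C=(2\kappa+1)/\gamma$. For large $N$, both choices satisfy the hypotheses of Lemma 6 and give $\alpha\le\Lambda/(4N^{2\kappa})$. ∎
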